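\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newenvironment{renum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\WS}{(W,S)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{On the minimal growth rate of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

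\begin{abstract}
Let $\WS$ be a Coxeter system and let $X$ be a finite symmetric generating set of $W$.
We prove that each ball in the Cayley graph of $(W,X)$ is at least as large as the ball of the same radius in the Cayley graph of $\WS$, in two situations: for every $X$, if the finite labels of $\WS$ are powers of a single prime (Thm.~\ref{thm:A}), and for every $\WS$, if $X$ consists of reflections (Thm.~\ref{thm:B}).
In both, equality for all radii characterises the Coxeter generating sets.

The first result proves Terragni's conjecture $\omega(W)=\omega\WS$ for these groups.
It determines the minimal growth rate of every right-angled Coxeter group, and of cocompact hyperbolic reflection groups in dimensions $2$, $3$ and $4$.
In an irreducible right-angled group of rank at least three, only Coxeter generating sets attain the minimal rate (Thm.~\ref{thm:C}).

\medskip
\noindent\textbf{2020 MSC:} 20F55 (Primary), 20F69, 20C08 (Secondary).

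\smallskip
\noindent\textbf{Keywords:} Coxeter groups, minimal growth rate, nil-Hecke ring.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group with a finite symmetric generating set $X\subseteq G\setminus\{1\}$, and let $b_r^X$ be the number of elements of word length at most $r$.
The growth rate is $\omega(G,X)=\lim_r (b_r^X)^{1/r}$, and the \emph{minimal growth rate} $\omega(G)$ is its infimum over all $X$ (cf.~\cite{GH}).
To compute $\omega(G)$ one needs a sharp lower bound which holds for all generating sets at once.
Such bounds are known for free groups, for certain free and amalgamated products \cite{Ma,Ta,BT1}, and for certain Baumslag--Solitar and lamplighter groups \cite{BT2}.
The recent account in \cite{BB} lists no cocompact hyperbolic lattice among the known cases.

For a Coxeter system $\WS$, the rate $\omega\WS$ is computable from Steinberg's formula.
Terragni \cite{Te} showed that its least value greater than $1$ is $\tau=1.138\dots$, attained by $E_{10}$.
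He conjectured that $\omega(W)=\omega\WS$ whenever $W$ is rigid up to diagram twisting.
Bucher and Talambutsa \cite{BT1} established this equality for $C_2*(C_2\times C_2)$ and $\mathrm{PGL}(2,\ZZ)$.
Bossart and Bucher \cite{BB} showed that it fails for $C_2*\mathrm{Sym}(5)$.
They also proved that, in an even Coxeter group, the even system has the least growth rate among \emph{Coxeter} generating sets.
The problem is therefore to find out for which groups, and against which generating sets, $S$ is optimal.

Say that $\WS$ is \emph{of prime power type} if there is a prime $p$ such that every finite label $m_{s,t}$, $s\neq t$, is a power of $p$.
The label $2$ counts here, and the label $\infty$ is always allowed.
Right-angled systems are of this type, with $p=2$.

\begin{thmx}\label{thm:A}
Let $\WS$ be of prime power type, and let $X$ be any finite symmetric generating set of $W$.
Then $b_r^X\geq b_r^S$ for all $r$. In particular,
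\[\omega(W)=\omega\WS.\]
Equality holds for all $r$ if, and only if, $(W,X)$ is a Coxeter system.
\end{thmx}

No rigidity hypothesis is needed.
For instance, the reflection groups of the right-angled pentagon in $\HH^2$ and of the right-angled dodecahedron in $\HH^3$ have minimal growth rates $(3+\sqrt5)/2$ and $4+\sqrt{15}$.

For generating sets made of reflections, i.e., of conjugates of elements of $S$, the conjecture holds with no condition on the labels.

\begin{thmx}\label{thm:B}
Let $\WS$ be any Coxeter system, and let $X$ be a finite set of reflections generating $W$.
Then $b_r^X\geq b_r^S$ for all $r$.
Equality holds for all $r$ if, and only if, $(W,X)$ is a Coxeter system.
\end{thmx}

It follows that $\tau$ is the sharp gap for the growth of arbitrary finite sets of reflections in Coxeter groups (cf.~Cor.~\ref{cor:tau}).
In the right-angled case the growth rate alone detects the Coxeter generating sets.

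\begin{thmx}\label{thm:C}
Let $\WS$ be irreducible and right-angled, with $|S|\geq3$.
A finite symmetric generating set $X$ satisfies $\omega(W,X)=\omega(W)$ if, and only if, $(W,X)$ is a Coxeter system.
\end{thmx}

Theorems \ref{thm:A} and \ref{thm:B} have a common proof, which bounds arbitrary product sets (cf.~Thm.~\ref{thm:product}).
The nil-Hecke ring of $W$ has a graded module whose Hilbert series is the growth series of $\WS$.
We show that the divided differences $(1-x)/\beta_x$, $x\in X$, generate this module one degree at a time.
In Tits' representation such an operator is available when $x$ is a reflection.
In prime power type there is a one-dimensional substitute for that representation, in characteristic $p$, and then it is available for \emph{every} $x\in W$.

Divided differences are due to Bernstein, Gelfand and Gelfand \cite{BGG} and Demazure \cite{De}, and the nil-Hecke ring to Kostant and Kumar \cite{KK}.
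Representations with linearly dependent roots occur among the realisations of Elias and Williamson \cite{EW}.
The idea of bounding balls from below by a graded object independent of the generating set is Grigorchuk's \cite{Gr} (see also \cite{BG}), who used the powers of the augmentation ideal.
For $p=2$ our construction reduces to that filtration.
In particular, for right-angled groups the inequality in Theorem~\ref{thm:A} can also be obtained by combining \cite{Gr} with the description of the $2$-central series in \cite{PR}; we have not seen this noted.
A prime power hypothesis also appears in Talambutsa's work \cite{Ta} on $C_2*C_n$.

We do not classify the Coxeter systems with $\omega(W)=\omega\WS$.
The cases left open are discussed in \S\ref{ss:open}.

\section{Growth of Coxeter groups}\label{s:prelim}

Unless otherwise stated, generating sets are finite, symmetric, and do not contain $1$.
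The word length with respect to $X$ is denoted by $\ell_X$, and the ball of radius $r$ about $1$ by $B_r^X$, so that $b_r^X=|B_r^X|$.
For an infinite group the sizes of the spheres are submultiplicative and have the same growth rate as the balls.
Hence the sphere of radius $r$ has at least $\omega(G,X)^r$ elements, and
\begin{equation}\label{eq:diverge}
\sum_{g\in G}\omega(G,X)^{-\ell_X(g)}=\infty .
\end{equation}

Throughout, $\WS$ is a Coxeter system with $S$ finite and non-empty.
We write $\ell=\ell_S$ and $b_r=b_r^S$.
The following facts are standard.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C:tits} Two reduced words for the same element are related by braid moves. A non-reduced word can be changed by braid moves into a word containing some $ss$ (cf.~\cite{Ti}).
\item\label{C:exchange} Let $X$ be a set of involutions generating a group $G$. Suppose that, whenever $w=x_1\cdots x_r$ has length $r$ and $x\in X$ satisfies $\ell_X(wx)\leq r$, the element $wx$ is obtained by deleting one letter from $x_1\cdots x_r$. Then $(G,X)$ is a Coxeter system (cf.~\cite[Ch.~IV, \S1, Thm.~1]{Bo}).
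\item\label{C:finite} Every finite subgroup of $W$ is conjugate into a finite standard parabolic subgroup $W_J$ (cf.~\cite[Ch.~V, \S4, Ex.~2]{Bo}).
\item\label{C:dyer} A subgroup $G\leq W$ generated by finitely many reflections has a finite Coxeter generating set whose $G$-conjugates are exactly the reflections of $W$ lying in $G$ (cf.~\cite{Deo,Dy}).
\end{enumerate}

\section{Divided differences}\label{s:divided}

\subsection{Two settings}\label{ss:settings}
We fix a field $k$, a $kW$-module $V$, non-zero vectors $\alpha_s\in V$ for $s\in S$, a set of \emph{admissible} elements of $W$, and a non-zero vector $\beta_x\in V$ for each admissible $x$.
This is done in one of two ways.

\begin{itemize}
\item[(R)] The system $\WS$ is arbitrary, $k=\RR$, and $V$ is Tits' representation with simple roots $\alpha_s$. The admissible elements are the reflections. For each reflection $x$ we choose an expression $x=wsw^{-1}$ and put $\beta_x=w\alpha_s$.
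\item[(P)] All finite labels are powers of the prime $p$, $k=\FF_p$, and $V=k\eps$ with $w(\eps)=(-1)^{\ell(w)}\eps$. Every element of $W$ is admissible, and $\alpha_s=\beta_x=\eps$ for all $s$ and $x$.
\end{itemize}

Let $R$ be the symmetric algebra of $V$, let $R_+$ be its ideal of elements without constant term, and let $K$ be its field of fractions.
In both settings $s(\alpha_s)=-\alpha_s$, and $\alpha_s$ divides $f-s(f)$ for all $f\in R$.

We compute in the twisted group ring $K\rtimes W=\bigoplus_w Kw$, where $wf=w(f)\,w$.
For $F\subseteq W$, the left $K$-span $KF$ has dimension $|F|$, and
\begin{equation}\label{eq:span}
KF\cdot KF'\subseteq K(FF').
\end{equation}
For $s\in S$ and admissible $x$, put
\[\partial_s=\alpha_s^{-1}(1-s),\qquad D_x=\beta_x^{-1}(1-x).\]

\begin{lem}\label{lem:braid}
One has $\partial_s^2=0$.
If $s\neq t$ and $m=m_{s,t}<\infty$, then $\partial_s\partial_t\partial_s\cdots=\partial_t\partial_s\partial_t\cdots$, with $m$ factors on each side.
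\end{lem}

\begin{proof}
First, $\partial_s^2=\alpha_s^{-2}(1+s)(1-s)=0$.

In setting (R) the braid relation is the classical one for the finite dihedral group $\langle s,t\rangle$.
Both sides equal $\pi^{-1}\sum_{w\in\langle s,t\rangle}(-1)^{\ell(w)}w$, where $\pi$ is the product of its $m$ positive roots (cf.~\cite[Ch.~IV, \S1]{Hi}).

In setting (P), either $m$ is odd or the characteristic is $2$.
Moving the powers of $\eps$ to the left therefore gives
\[\partial_s\partial_t\partial_s\cdots=\eps^{-m}\,\Pi,\qquad \Pi=(1-s)(1+t)(1-s)(1+t)\cdots\quad(m\text{ factors}).\]
Let $c=st$.
From $(1-s)s=-(1-s)$ we get $(1-s)t=-(1-s)c$, whence
\[(1-s)(1+t)=(1-s)(1-c),\qquad (1-s)(1+t)(1-s)=(1-s)z,\]
where $z=2-c-c^{-1}=-c^{-1}(1-c)^2$ is central in $k\langle s,t\rangle$.
Since $m$ is a power of $p$,
\[(1-c)^{m-1}=1+c+\dots+c^{m-1}=:\Sigma,\qquad c\Sigma=\Sigma .\]
If $m=2j+1$, then $\Pi=(1-s)z^j=(-1)^j(1-s)\Sigma$.
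If $m=2j$, then $p=2$ and $\Pi=(1-s)(1-c)z^{j-1}=(1-s)\Sigma$.
Finally $s\Sigma=t\Sigma$, so in both cases $\Pi$ is unchanged when $s$ and $t$ are interchanged.
\end{proof}

\subsection{The nil-Hecke ring}
By Lemma~\ref{lem:braid} and \ref{C:tits}, the product $\partial_w=\partial_{s_1}\cdots\partial_{s_r}$ does not depend on the reduced word $w=s_1\cdots s_r$, and
\begin{equation}\label{eq:nil}
\partial_u\partial_v=\begin{cases}\partial_{uv}&\text{if }\ell(uv)=\ell(u)+\ell(v),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The element $\partial_w$ is a non-zero multiple of $w$ plus a combination of shorter elements.
Thus the $\partial_w$ form a left $K$-basis of $K\rtimes W$.
By \eqref{eq:nil} and the identity
\[\partial_s f=\frac{f-s(f)}{\alpha_s}+s(f)\,\partial_s\qquad(f\in R),\]
the free left $R$-module
\[\A=\bigoplus_{w\in W}R\,\partial_w\]
is a subring.
It is graded, $\A=\bigoplus_{d\in\ZZ}\A_d$, with $V$ in degree $1$ and $\partial_w$ in degree $-\ell(w)$.
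As $s=1-\alpha_s\partial_s$, we have $W\subseteq\A_0$.

Moreover, $D_x\in\A_{-1}$ for every admissible $x$.
In setting (R) this holds because $D_x=w\partial_sw^{-1}$.
In setting (P) it follows by induction on $\ell(x)$ from $D_s=\partial_s$ and
\begin{equation}\label{eq:cocycle}
D_{xy}=D_x+(-1)^{\ell(x)}\,x\,D_y .
\end{equation}

The subspace $R_+\A=\bigoplus_wR_+\partial_w$ is a graded right ideal, so
\[N=\A/R_+\A\]
is a graded right $\A$-module.
The images $e_w$ of the $\partial_w$ form a $k$-basis of $N$.
Let $N_r$ be the span of the $e_w$ with $\ell(w)=r$, and let $N_{\leq r}=N_0\oplus\dots\oplus N_r$.
Then
\begin{equation}\label{eq:N}
\dim N_{\leq r}=b_r,\qquad N_r\,\A_d\subseteq N_{r-d},\qquad N_r\,w=N_r\quad(w\in W).
\end{equation}

By \eqref{eq:nil}, $N_{r+1}=\sum_{s\in S}N_r\partial_s$.
The main step of the proof is that $S$ may be replaced here by any admissible generating set.

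\begin{pro}\label{pro:generate}
Let $Y$ be a set of admissible elements which generates $W$, not necessarily symmetric.
Then, for all $r\geq0$,
\[N_{r+1}=\sum_{y\in Y}N_r\,D_y .\]
\end{pro}

\begin{proof}
Let $L\subseteq N_{r+1}$ be the right-hand side.

\emph{Setting} (R).
Let $H=\{w\in W\mid N_{r+1}(1-w)\subseteq L\}$.
This is a subgroup, because $N_{r+1}$ is $W$-stable and
\[1-ww'=(1-w)+w(1-w'),\qquad 1-w^{-1}=-w^{-1}(1-w).\]
For $y\in Y$ and $n\in N_{r+1}$ one has $n\beta_y\in N_r$, so $n(1-y)=(n\beta_y)D_y\in L$.
Thus $Y\subseteq H$, and $H=W$.

Now let $\ell(u)=r+1$, and choose $s\in S$ with $\ell(us)=r$.
Then $\partial_u=\partial_{us}\partial_s$ and $\partial_ss=-\partial_s$.
Hence $2e_u=e_u(1-s)\in L$, and so $L=N_{r+1}$.

\emph{Setting} (P).
Let $H=\{w\in W\mid N_rD_w\subseteq L\}$.
By \eqref{eq:cocycle} and \eqref{eq:N}, $H$ is closed under products.
Since $D_1=0$, equation \eqref{eq:cocycle} gives $D_{w^{-1}}=\pm w^{-1}D_w$, so $H$ is closed under inverses.
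It contains $Y$, hence $S$.
Therefore $L\supseteq\sum_sN_r\partial_s=N_{r+1}$.
\end{proof}

\section{The size of product sets}\label{s:product}

For a finite set $F\subseteq W$, let $\Lambda(F)$ be the image of $KF\cap\A$ in $N$.
It is a $k$-subspace, and \eqref{eq:span} gives
\begin{equation}\label{eq:Lambda}
\Lambda(F)\cdot(KF'\cap\A)\subseteq\Lambda(FF').
\end{equation}

\begin{lem}\label{lem:dim}
One has $\dim_k\Lambda(F)\leq|F|$.
\end{lem}

\begin{proof}
Let $E_1,\dots,E_q\in KF\cap\A$ have linearly independent images in $N$.
Write $E_i=\sum_uf_{i,u}\partial_u$ with $f_{i,u}\in R$.
The matrix $(f_{i,u})$ has rank $q$ modulo $R_+$.
So one of its $q\times q$ minors has non-zero constant term, and is therefore non-zero in $K$.
Thus the $E_i$ are left $K$-linearly independent, and $q\leq\dim_KKF=|F|$.
\end{proof}

\begin{thm}\label{thm:product}
In either setting, let $X_1,\dots,X_r$ be finite subsets of $W$.
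Suppose that, for each $i$, the admissible elements of $X_i^{-1}X_i$ generate $W$.
Then
\[\Lambda(X_1\cdots X_r)\supseteq N_{\leq r},\qquad\text{and hence}\qquad |X_1\cdots X_r|\geq b_r .\]
\end{thm}

\begin{proof}
We use induction on $r$.
For $r=0$ the product is $\{1\}$, and $\Lambda(\{1\})=N_0$.
Suppose that $\Lambda(F)\supseteq N_{\leq r}$, and let $X$ be a further set satisfying the hypothesis.

Any $x\in X$ lies in $KX\cap\A$.
By \eqref{eq:Lambda} and \eqref{eq:N}, $\Lambda(FX)\supseteq N_{\leq r}\,x=N_{\leq r}$.

If $x,x'\in X$ and $y=x^{-1}x'$ is admissible, then
\[x\,D_y=x(\beta_y)^{-1}\,(x-x')\in KX\cap\A .\]
Hence $\Lambda(FX)\supseteq N_r\,x\,D_y=N_rD_y$.
These elements $y$ generate $W$, so $\Lambda(FX)\supseteq N_{r+1}$ by Prop.~\ref{pro:generate}.
This completes the induction.
The inequality follows from Lemma~\ref{lem:dim} and \eqref{eq:N}.
\end{proof}

In prime power type the hypothesis says only that no $X_i$ lies in a coset of a proper subgroup.
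The bound is attained when every $X_i$ is $S\cup\{1\}$.

Taking $X_i=X\cup\{1\}$ gives the inequalities in Theorems \ref{thm:A} and \ref{thm:B}.

\begin{cor}\label{cor:balls}
If $X$ is a generating set consisting of admissible elements, then $\Lambda(B_r^X)\supseteq N_{\leq r}$ and $b_r^X\geq b_r$ for all $r$.\qed
\end{cor}

\section{Generating sets of minimal growth}\label{s:rigid}

\subsection{Equality of balls}
A failure of the exchange condition produces an element of $\A$ whose degree is unexpectedly low for its support.

\begin{pro}\label{pro:exchange}
Let $X$ be a generating set consisting of admissible elements.
If $(W,X)$ is not a Coxeter system, then $KB_r^X\cap\A_{-r-1}\neq0$ for some $r\geq1$.
\end{pro}

\begin{proof}
Assume that all these intersections vanish.
Let $w=x_1\cdots x_r$ with $x_i\in X$ and $\ell_X(w)=r$, and let $x\in X$ satisfy $\ell_X(wx)\leq r$.
Then $r\geq1$.
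Write
\[E=D_{x_1}\cdots D_{x_r}=\sum_vc_v\,v,\qquad c_v\in K.\]
Each $v$ in the support of $E$ is the product of a subsequence of $x_1,\dots,x_r$.
Only the full sequence has product $w$, so $c_w\neq0$.

The element $ED_x$ lies in $\A_{-r-1}$, and it is supported in $B_r^X$ because $\ell_X(wx)\leq r$.
Therefore
\[0=ED_x=\sum_v\frac{c_v}{v(\beta_x)}\,(v-vx).\]
It follows that the support of $E$ is stable under right multiplication by $x^{\pm1}$.

Apply this first with $r=1$ and $w=x^{-1}$.
The support is $\{1,x^{-1}\}$, so $x^2=1$.
Thus $X$ consists of involutions.
In general, $wx$ lies in the support of $E$ and differs from $w$, so it is the product of a proper subsequence of $x_1,\dots,x_r$.
Since $\ell_X(wx)\geq r-1$, exactly one letter has been deleted.
By \ref{C:exchange}, $(W,X)$ is a Coxeter system.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Use setting (P) for Theorem~\ref{thm:A} and setting (R) for Theorem~\ref{thm:B}.
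The inequalities are Cor.~\ref{cor:balls}.

Suppose that $b_r^X=b_r$ for all $r$, and fix $r$.
By Cor.~\ref{cor:balls}, for each $u$ with $\ell(u)\leq r$ there is $E_u\in KB_r^X\cap\A$ with image $e_u$.
Let $\theta$ be the left $K$-linear projection of $K\rtimes W$ onto $\bigoplus_{\ell(u)\leq r}K\partial_u$ which kills the other $\partial_u$.
The matrix of the $\theta(E_u)$ is congruent to the identity modulo $R_+$, so it is invertible over $K$.
Thus $\theta$ maps $KB_r^X$ onto a space of dimension $b_r=b_r^X$, and is injective on it.
On the other hand $\theta(\A_{-r-1})=0$, since for $\ell(u)\leq r$ the coefficient of $\partial_u$ would be a polynomial of negative degree.
Hence $KB_r^X\cap\A_{-r-1}=0$ for all $r$, and $(W,X)$ is a Coxeter system by Prop.~\ref{pro:exchange}.

Conversely, let $(W,X)$ be a Coxeter system.
It suffices to check that the hypotheses also hold with $S$ and $X$ interchanged.

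For Theorem~\ref{thm:A}, consider a finite parabolic subgroup $W_J$.
An irreducible spherical system of rank at least three has both a label $2$ and a label $3$.
So $W_J$ is a $2$-group if $p=2$, and if $p$ is odd then $|J|\leq 2$ and $|W_J|$ divides $2p^a$ for some $a$.
If $x,y\in X$ are distinct and $xy$ has finite order $m$, then $\langle x,y\rangle$ has order $2m$.
By \ref{C:finite}, $m$ is a power of $p$.
Thus $(W,X)$ is of prime power type.

For Theorem~\ref{thm:B}, let $s\in S$.
There is a homomorphism $W\to\{\pm1\}$ which sends the conjugates of $s$ to $-1$ and all other reflections to $1$.
Since $X$ generates $W$, it contains a conjugate of $s$.
Thus $S$ consists of reflections of $(W,X)$.
\end{proof}

\subsection{Right-angled groups}\label{ss:racg}
For the rest of this section, $\WS$ is irreducible and right-angled with $|S|\geq3$.
Its Coxeter graph, in which two generators are joined when they do not commute, is connected.
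The group has exponential growth, so $\rho=1/\omega\WS<1$.

We use the heap of an element $w$ (cf.~\cite{Vi}).
This is the set of occurrences of letters in a reduced word for $w$, with the partial order generated by the rule that an occurrence lies below every later occurrence of an equal or non-commuting letter.
By \ref{C:tits} it depends only on $w$.
The labels of its minimal and maximal elements are the left and right descents of $w$.
One has $\ell(uv)=\ell(u)+\ell(v)$ exactly when no right descent of $u$ is a left descent of $v$.

Fix $s\in S$.
Let $M$ consist of $1$ and of the elements which have $s$ as their only left descent and do not have $s$ as a right descent.
Let $P\subseteq M$ be the set of those elements in which $s$ occurs exactly once.

\begin{lem}\label{lem:monoid}
\begin{renum}
\item $M$ is a free monoid with basis $P$, and $\ell$ is additive on $M$.
\item For each $u\in W$ there are $y,y'$, taken from a finite set independent of $u$, such that $\ell(yuy')=\ell(y)+\ell(u)+\ell(y')$, and such that $yvy'\in M$ for every $v$ with $\ell(yvy')=\ell(y)+\ell(v)+\ell(y')$.
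\item $\sum_{w\in P}\rho^{\ell(w)}\geq1$.
\end{renum}
\end{lem}

\begin{proof}
(i) Let $w,w'\in M\setminus\{1\}$.
The descent conditions show that $\ell(ww')=\ell(w)+\ell(w')$.
The minimum of the heap of $w'$ lies above the minimum of the heap of $w$, and the last occurrence of $s$ in $ww'$ is not maximal.
Hence $ww'\in M$.

The occurrences of $s$ in $w$ form a chain $\sigma_1<\dots<\sigma_q$.
Let $w_i$ be the part of the heap lying weakly above $\sigma_i$ and, if $i<q$, not weakly above $\sigma_{i+1}$.
Then $w=w_1\cdots w_q$, and $\sigma_i$ is the minimum of $w_i$.
It is not maximal in $w_i$.
For $i<q$ this is because a letter not commuting with $s$ lies between $\sigma_i$ and $\sigma_{i+1}$, and for $i=q$ it is part of the definition of $M$.
So $w_i\in P$.
In any factorisation of $w$ into elements of $P$, the product of the factors from the $i$th onwards is an upper set of the heap with minimum $\sigma_i$.
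The factorisation is therefore unique.

(ii) The vertices along a walk in the Coxeter graph spell a reduced word whose heap is a chain.
As $W$ is infinite, each element has a generator which is not a left descent, and one which is not a right descent.
Let $y$ be a walk which starts at $s$, visits every vertex, and ends at a vertex that is not a left descent of $u$.
Let $y'$ be a walk which starts at a vertex that is not a right descent of $yu$, visits $s$, and ends at a vertex other than $s$.
Finitely many walks suffice for all $u$, and the lengths of $y,u,y'$ add.
Whenever the lengths of $y,v,y'$ add, every occurrence in $yvy'$ lies weakly above the first letter of $y$, and the last occurrence of $s$ is not maximal.
Thus $yvy'\in M$.

(iii) By (ii), $u\mapsto yuy'$ is a map $W\to M$ with fibres of bounded size which changes lengths by a bounded amount.
So \eqref{eq:diverge} gives $\sum_{w\in M}\rho^{\ell(w)}=\infty$.
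By (i), this sum is the geometric series with ratio $\sum_{w\in P}\rho^{\ell(w)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:A}, $\omega(W)=\omega\WS$, and every Coxeter generating set attains this value.
Suppose that $(W,X)$ is not a Coxeter system.
We show that $\omega(W,X)>1/\rho$.

Use setting (P) with $p=2$.
Here $\eps$ is central, so $N=\A/\eps\A$ is an algebra, and the $e_w$ multiply as in \eqref{eq:nil}.
Put $\Lambda_r=\Lambda(B_r^X)$.
By \S\ref{s:product}, these subspaces increase with $r$, and
\begin{equation}\label{eq:filtered}
\Lambda_r\Lambda_{r'}\subseteq\Lambda_{r+r'},\qquad N_r\subseteq\Lambda_r,\qquad\dim\Lambda_r\leq b_r^X .
\end{equation}

By Prop.~\ref{pro:exchange} there is a non-zero element of $KB_r^X\cap\A_{-r-1}$, for some $r$.
Divide it by the largest power of $\eps$ which leaves it in $\A$.
Its image in $N$ is then a non-zero element $d\in N_j\cap\Lambda_r$ with $j>r$.
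Choose $u$ such that $e_u$ occurs in $d$, and take $y,y'$ as in Lemma~\ref{lem:monoid}(ii).
Then $d'=e_y\,d\,e_{y'}$ is a non-zero combination of elements $e_w$ with $w\in M$.
All these $w$ have length $j'=\ell(y)+j+\ell(y')$, while $d'\in\Lambda_{j'-1}$ by \eqref{eq:filtered}.

By Lemma~\ref{lem:monoid}(i), the $e_w$ with $w\in M$ span a free associative algebra on $P$.
Order $P$ totally, and order the elements of $M$ of any given length lexicographically as words in $P$.
Each non-zero homogeneous element of this algebra then has a largest word, its \emph{leading word}, and leading words multiply.
Let $w_0$ be the leading word of $d'$, and let $q$ be its number of letters from $P$.

Let $Q=P^q$, and let $Q^*\subseteq M$ be the free monoid on $Q$.
Define an additive function $\kappa$ on $Q^*$ by $\kappa(w_0)=\ell(w_0)-1$ and $\kappa(w)=\ell(w)$ for $w\in Q\setminus\{w_0\}$.
Given $w\in Q^*$, replace each factor $w_0$ by $d'$ and each other factor $v\in Q$ by $e_v$.
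By \eqref{eq:filtered}, the resulting product is a homogeneous element of $\Lambda_{\kappa(w)}$, and its leading word is $w$.
Elements with different leading words are linearly independent.
Hence, for all $n$,
\begin{equation}\label{eq:count}
b_n^X\geq\big|\{w\in Q^*\mid\kappa(w)\leq n\}\big| .
\end{equation}

Since $\rho<1$, Lemma~\ref{lem:monoid}(iii) gives $\sum_{w\in Q}\rho^{\kappa(w)}>1$.
So there are a finite subset $Q_0\subseteq Q$ and a number $0<\rho'<\rho$ with $\sum_{w\in Q_0}(\rho')^{\kappa(w)}\geq1$.
Then $\sum_{w\in Q^*}(\rho')^{\kappa(w)}$ diverges, and by \eqref{eq:count} so does $\sum_nb_n^X(\rho')^n$.
Therefore $\omega(W,X)\geq1/\rho'>1/\rho$.
\end{proof}

\section{Minimal growth rates}\label{s:values}

Terragni \cite[\S4]{Te} proved that $\omega\WS\geq\tau=\omega(E_{10})=1.138\dots$ if some irreducible component of $\WS$ is neither spherical nor affine.
The same constant bounds the growth of any set of reflections.

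\begin{cor}\label{cor:tau}
Let $X$ be a finite set of reflections in a Coxeter group, and let $G=\langle X\rangle$.
Then either $G$ is virtually abelian or $\omega(G,X)\geq\tau$.
\end{cor}

\begin{proof}
By \ref{C:dyer}, $X$ consists of reflections of a Coxeter system $(G,S')$.
If $G$ is not virtually abelian, then some component of this system is neither spherical nor affine.
By Theorem~\ref{thm:B}, $\omega(G,X)\geq\omega(G,S')\geq\tau$.
\end{proof}

The minimal growth rate does not increase on passing to a quotient.
So Theorem~\ref{thm:A} also gives information outside prime power type.

\begin{cor}\label{cor:quotient}
\begin{renum}
\item If every irreducible component of $\WS$ is of prime power type, possibly for different primes, then $\omega(W)=\omega\WS$.
\item Suppose that a prime $p$ divides every finite label of $\WS$. Let $(W^{(p)},S)$ be obtained by replacing each finite label by the largest power of $p$ dividing it. Then
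\[\omega(W^{(p)},S)\leq\omega(W)\leq\omega\WS .\]
\end{renum}
\end{cor}

\begin{proof}
In (i), $W$ maps onto each component, and $\omega\WS$ is the largest of the growth rates of the components.
In (ii), $W$ maps onto $W^{(p)}$.
\end{proof}

\begin{exa}
Theorem~\ref{thm:A} and Steinberg's formula \cite{St} give the following minimal growth rates of cocompact reflection groups.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
space & fundamental polytope & $\omega(W)$ is the largest real root of\\ \hline
$\HH^2$ & right-angled $n$-gon, $n\geq5$ & $t^2-(n-2)t+1$\\
$\HH^2$ & triangle with all angles $\pi/m$, $m\geq4$ a prime power & $t^m-t^{m-1}-\dots-t+1$\\
$\HH^3$ & right-angled polyhedron with $f$ faces & $t^2-(f-4)t+1$\\
$\HH^4$ & right-angled $120$-cell & $t^4-116t^3+366t^2-116t+1$
\end{tabular}
\end{center}
\end{exa}

\begin{exa}
Let $T$ be a finite tree with spectral radius $\lambda>\sqrt2$.
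Let $W$ be the right-angled Coxeter group whose generators are the edges of $T$, two of them commuting when they are disjoint.
By Steinberg's formula, the inverse of its growth series is $\sum_I(-z)^{|I|}$, where $z=t/(1+t)$ and $I$ runs over the matchings of $T$.
The matching polynomial of a tree is its characteristic polynomial, so the least positive zero is $z=\lambda^{-2}$.
Therefore $\omega(W)=\lambda^2-1$.
Shearer \cite{Sh} proved that the spectral radii of trees are dense in $[\sqrt{2+\sqrt5},\infty)$.
Hence the minimal growth rates of right-angled Coxeter groups are dense in $[1+\sqrt5,\infty)$.
\end{exa}

\begin{remark}
Theorem~\ref{thm:B} also applies to finite groups.
For any set of transpositions generating $\mathrm{Sym}(n)$, there are at least as many permutations of word length at most $r$ as there are permutations with at most $r$ inversions.
\end{remark}

\subsection{Open cases}\label{ss:open}
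In Theorem~\ref{thm:A} the label $2$ cannot be allowed alongside an odd label $m$.
Indeed, the system $I_2(m)\times A_1$ has rank three, but its group is dihedral of order $4m$ and is generated by two involutions.
The example $C_2*\mathrm{Sym}(5)$ of \cite{BB} shows that, with labels $2$, $3$ and $\infty$, even the equality of growth rates can fail for a rigid group.
It does hold for $\mathrm{PGL}(2,\ZZ)$ by \cite{BT1}, a case not covered by Theorem~\ref{thm:A}.

We do not know whether $\omega(W)=\omega\WS$ for all even systems, for all systems with no label $2$, or for $E_{10}$.
For the $\langle2,3,7\rangle$-triangle group the equality would say that the minimal growth rate is Lehmer's number.
By Theorem~\ref{thm:product}, a counterexample $X$ in any of these cases must be such that the reflections in $B_2^X$ fail to generate $W$.

\end{document}
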